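# Stabilization of All Odd Axions in Type IIB Flux Compactifications

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $B_2$ and $C_2$ moduli of type IIB Calabi-Yau orientifolds with arbitrary $h^{1,1}_-$, keeping the full sum over worldvolume fluxes on D3-instantons. Within the standard four-dimensional effective theory at weak coupling, we prove that the instantons which fix the even Kähler moduli also give positive masses to all $2h^{1,1}_-$ odd axions, before and after uplifting. In the Large Volume Scenario with any number of small cycles the vacuum lies exactly at $b=c=0$, provided $C_0$ is in an explicit interval around zero. In KKLT this point is unstable. Under a positivity condition on the Kähler class, stable KKLT vacua lie instead where $B_2$ is farthest from the instanton flux lattices, and all odd masses there are of order $m_{3/2}/g_s$. We give the mass matrices in both cases.

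## 1 Introduction

The KKLT scenario [2] and the Large Volume Scenario (LVS) [3] were formulated for orientifolds with $h^{1,1}_-=0$. In general there are further moduli $b^a$ and $c^a$, coming from $B_2$ and $C_2$. Hristov [1] included them in the LVS and argued that the $b^a$ are always fixed. The position of the minimum was known only under a sign condition on the intersection numbers, and in that case all the $c^a$ stayed flat. For KKLT no conclusion was reached. Earlier, D-terms had been proposed as a way to fix these fields [4].

The $c^a$ enter the superpotential through the sum over fluxes on the instantons, which produces theta functions [5, 6]. The resulting supersymmetry conditions were written down in [6]. Gao and Shukla [7] stabilized a single odd modulus in this way, in an LVS model with $C_0=0$. Cicoli, Schachner and Shukla [8] derived exact potentials for arbitrary Hodge numbers, including several superpotentials that depend on the odd moduli. They computed the Hessian of the $b^a$ for superpotentials that do not. There the $c^a$ are flat, and supersymmetric vacua have $h^{1,1}_-$ tachyons, in accordance with [9]. Uplifting can cure such tachyons but leaves the flat axions massless [10]. To our knowledge, a vacuum in which the instantons make all odd axions massive has not been established for general $h^{1,1}_-$ in either scenario.

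In this paper we construct such vacua in both. No instantons are needed beyond those that fix the even sector. The two scenarios select opposite points. The LVS puts $B_2$ on the flux lattices, where the instantons are strongest. The KKLT vacua put it in holes of these lattices, and they are free of tachyons already before uplifting.

Some of our tools come from other settings. Supersymmetric vacua are described as critical points of the norm of a holomorphic section in [11], and a similar reduction is made for D3-brane positions in [12]. The relation between degenerating theta functions and Voronoi cells is standard [13]. So is the existence of a positive critical point of a suitable Laurent polynomial with positive coefficients (see e.g. [14]).

Section 2 specifies the effective theory and section 3 gives its potential. The LVS is treated in section 4 and KKLT in section 5. We comment on worldsheet instantons in section 6 and discuss the scope of the results in section 7. The longer calculations are in the appendices.

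## 2 Flux compactifications with odd moduli

We consider an O3/O7 orientifold in which three-form fluxes have fixed the complex structure and the dilaton $\tau=C_0+is$, with $s=1/g_s$. These fields are treated as constants.

Let $D_\alpha$ be a basis of $H^{1,1}_+$ and write $J=v^\alpha D_\alpha$. Intersection numbers are taken on the quotient, and we define

$$\mathcal V=\tfrac16\kappa_{\alpha\beta\gamma}v^\alpha v^\beta v^\gamma,\qquad \sigma_\alpha=\tfrac12\kappa_{\alpha\beta\gamma}v^\beta v^\gamma,\qquad Q_\alpha(x,y)=-\kappa_{\alpha ab}x^ay^b,\qquad Q_J=v^\alpha Q_\alpha .$$

The chiral fields and the Kähler potential are [15, 16]

$$G^a=c^a-\tau b^a,\qquad \mathrm{Re}\,T_\alpha=\sigma_\alpha+\frac1{2s}Q_\alpha(\mathrm{Im}\,G,\mathrm{Im}\,G),\tag{2.1}$$

$$K=K_0-2\ln\mathcal Y,\qquad \mathcal Y=\mathcal V+\hat\xi/2,\qquad \hat\xi=\xi s^{3/2}.\tag{2.2}$$

We take the $D_\alpha$ to be smooth, connected, rigid, invariant divisors, each carrying an $O(1)$ instanton. The fluxes on $D_\alpha$ form the lattice $\Lambda_\alpha=H^2_-(D_\alpha,\mathbb Z)$, with product $(F,F')=-\frac12\int_{D_\alpha}F\wedge F'$. Bulk classes inside this product are restricted to $D_\alpha$, so on them it equals $Q_\alpha$. The superpotential is [6, 7]

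$$W=W_0+\sum_\alpha w_\alpha,\qquad w_\alpha=A_\alpha\Theta_\alpha e^{-2\pi T_\alpha},\qquad \Theta_\alpha=\sum_{F\in\Lambda_\alpha}e^{i\pi\tau|F|^2+2\pi i(F,G)}.\tag{2.3}$$

As in [7], the $A_\alpha\neq0$ do not depend on $F$, the odd fluxes have no half-integer shift, and there are no D-terms or charged zero modes. A gaugino condensate on an O7-plane is included by setting $\Lambda_\alpha=0$ and rescaling $D_\alpha$. Uplifting is modelled by a term $V_{up}\propto\mathcal V^{-4/3}$. All results below are statements about this effective theory.

Odd classes are primitive with respect to the even class $J$, both in the bulk and on $D_\alpha$. The Hodge index theorem therefore makes $Q_J$ and the products on the $\Lambda_\alpha$ positive definite. In particular,

$$Q_\alpha\ge0,\qquad \bigcap_\alpha\ker Q_\alpha=0 ,\tag{2.4}$$

where the second property holds because $Q_J$ is a linear combination of the $Q_\alpha$. Thus every odd direction is seen by some instanton.

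The size of an instanton term is $|w_\alpha|=|A_\alpha|e^{h_\alpha-2\pi\sigma_\alpha}$, where

$$h_\alpha=\ln|\Theta_\alpha|-\frac\pi sQ_\alpha(\mathrm{Im}\,G,\mathrm{Im}\,G)=\ln\Big|\sum_{F\in\Lambda_\alpha}e^{i\pi\tau|F-b|^2+2\pi i(F,c)}\Big|.\tag{2.5}$$

This function is even in $G$ and periodic in $b$ and $c$. Away from the zeros of $\Theta_\alpha$ it obeys $\partial_a\partial_{\bar b}h_\alpha=-\frac{\pi}{2s}Q_{\alpha ab}$.

## 3 The moduli potential

We use $\sigma_\alpha$, $\theta_\alpha=\arg w_\alpha$ and $G^a$ as coordinates. In App. A we show that the F-term potential is exactly

$$V=V_0(\sigma,\theta;h)+16s\,\mathcal Y e^K\,Q_J^{-1}(\Sigma,\bar\Sigma),\qquad \Sigma_a=\sum_\alpha w_\alpha\,\partial_ah_\alpha .\tag{3.1}$$

Here $V_0$ is the potential of the theory without odd moduli, with $|A_\alpha|$ replaced by $|A_\alpha|e^{h_\alpha}$:

$$V_0=e^K\Big[16\pi^2(\omega\sigma_\alpha\sigma_\beta-\mathcal Y\kappa_{\alpha\beta})w_\alpha\bar w_\beta+8\pi\omega\,\sigma_\alpha\mathrm{Re}(w_\alpha\bar W)+\frac{3\hat\xi\,|W|^2}{4\mathcal V-\hat\xi}\Big].\tag{3.2}$$

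Repeated indices are summed, $\kappa_{\alpha\beta}=\kappa_{\alpha\beta\gamma}v^\gamma$, and $\omega=(4\mathcal V+2\hat\xi)/(4\mathcal V-\hat\xi)$. The second term of (3.1) is non-negative. Without instantons $V$ does not depend on $G$, in agreement with [8], where the tree-level $b$-potential of [1] was traced to imposing $D_\tau W=0$ by hand.

Near the origin, $h_\alpha=h_\alpha(0)-P_\alpha(G)+O(G^4)$, with

$$P_\alpha=\frac\pi sQ_\alpha(\mathrm{Im}\,G,\mathrm{Im}\,G)+2\pi^2\,\mathrm{Re}\,\Gamma_\alpha(G,G),\qquad \Gamma_\alpha(x,y)=\frac{1}{\Theta_\alpha(0)}\sum_Fe^{i\pi\tau|F|^2}(F,x)(F,y).\tag{3.3}$$

We denote by $q$ the least number such that, for each $\alpha$, the vectors with $|F|^2\le q$ span $\Lambda_\alpha\otimes\mathbb R$.

## 4 Large volume vacua

### 4.1 Many small 4-cycles

Let $\xi>0$ and take a Swiss-cheese manifold,

$$\mathcal V=\lambda_b\sigma_b^{3/2}-\sum_i\lambda_i\sigma_i^{3/2},\qquad J=v^bD_b-\sum_it_iD_i,\qquad t_i=3\lambda_i\sqrt{\sigma_i}.$$

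The instantons wrap the small divisors $D_i$ and one large divisor $D_L=D_b+\sum_i n_iD_i$. We put $\bar\sigma=(\xi/2\sum_i\lambda_i)^{2/3}$.

**Result 1.** *Fix $C_0$, $W_0\neq0$ and the $A_\alpha$, and let $s$ be sufficiently large.*

*(a) For every $C_0$ there is a local minimum with $\ln\mathcal V\simeq2\pi\bar\sigma s$. It is AdS without uplifting, and de Sitter for an interval of uplift strengths.*

*(b) If $|C_0|<1/(2q)$, there is such a minimum exactly at $G=0$, and its Hessian is positive definite in all the $T_\alpha$ and $G^a$. Up to factors $1+o(1)$, the squared odd masses are the eigenvalues of*

$$M_b^2=m_{3/2}^2\,Q_J^{-1}\sum_\alpha p_\alpha Q_\alpha,\qquad M_c^2=2\pi s\,m_{3/2}^2\,Q_J^{-1}\sum_\alpha p_\alpha\,\mathrm{Re}\,\Gamma_\alpha,\tag{4.1}$$

*where $p_i=\frac32t_i$ and $p_L=32\pi^2\mathcal V\sigma_L|w_L/W_0|$.*

*(c) If the instanton on $D_L$ is absent, the odd directions in $\bigcap_i\ker Q_i$ are exactly flat, and under the condition in (b) all other odd directions are massive. If this common kernel vanishes, $q$ may be computed from the small cycles alone, with or without $D_L$.*

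The proof is in App. B. Its main point is that the stationarity conditions of the even sector force

$$-\frac{\partial V_0}{\partial h_\alpha}=\frac{m_{3/2}^2}{4\pi\mathcal V}\,p_\alpha\,(1+o(1))>0\tag{4.2}$$

for every instanton, so that the vacuum favours maxima of the $h_\alpha$. Together with (2.4), this settles the signs which were left open in the case distinction of [1].

### 4.2 One small del Pezzo 4-cycle

Suppose there is one small cycle $D_1$, that it is a del Pezzo surface, and that $Q_1>0$. The involution acts on the even lattice $K_{D_1}^\perp$ as an element of its Weyl group [17]. The $-1$ eigenspace of a Weyl involution is spanned by roots [18]. Roots have $|F|^2=1$, so $q=1$ and Result 1(b) covers all $|C_0|<\frac12$.

If the odd roots form an irreducible system with Coxeter number $\mathsf h$, then $\sum_{\rm roots}(F,x)^2=\mathsf h\,Q_1(x,x)$. The two matrices in (4.1) are then proportional, and each pair of axions obeys

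$$\frac{m_c^2}{m_b^2}\simeq\frac{2\pi\mathsf h}{g_s}\,e^{-\pi/g_s}\cos\pi C_0 .\tag{4.3}$$

One has $\mathsf h=2$ for the exchange of the rulings of $\mathbb P^1\times\mathbb P^1$, and $\mathsf h=18$ and $30$ for the Geiser and Bertini involutions. For $\mathsf h=2$, $C_0=0$ and $g_s=0.1$ the ratio is about $3\times10^{-12}$, which matches the suppression noted in [7].

## 5 KKLT vacua

### 5.1 Reduction to the odd moduli

The even sector of KKLT requires a Kähler class $J_*=v_*^\alpha D_\alpha$ in which all $D_\alpha$ have unit volume. We assume that it exists and that all $v_*^\alpha\ne0$. Define

$$\nu_\alpha=\frac{v^\alpha_*}{2\mathcal V(J_*)},\qquad Q_\nu=\sum_\alpha\nu_\alpha Q_\alpha>0,\qquad f=2\sum_\alpha\nu_\alpha h_\alpha,\qquad \gamma=-\partial\bar\partial f=\frac\pi sQ_\nu .$$

We write $|W_0|=\ell e^{-\ell}$ and let $\ell\to\infty$ at fixed $\tau$ and $A_\alpha$. The uplift is parametrized as

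$$V_{up}=3E\,m_*^2\,(\mathcal V_*/\mathcal V)^{4/3},\qquad \mathcal V_*=(\ell/2\pi)^{3/2}\mathcal V(J_*),\qquad m_*^2=e^{K_0}|W_0|^2/\mathcal V_*^2 .$$

Thus $E=0$ is the theory without uplift, and $E=1$ cancels the vacuum energy at leading order.

In App. C we show that the even moduli are heavy and that the odd ones are governed by

$$U=\gamma^{a\bar b}\,\partial_af\,\partial_{\bar b}f+(3-2E)f .\tag{5.1}$$

More precisely, each non-degenerate critical point of $U$ continues to a critical point of $V+V_{up}$ for large $\ell$. Its light squared masses, in units of $m_{3/2}^2$, tend to those of $U$ with kinetic metric $\gamma$.

Critical points of $f$ are critical points of $U$. Near one of them we can choose linear coordinates with $\gamma=1$ and

$$f=\text{const}+\sum_k\big(\mu_k\,\mathrm{Re}\,z_k^2-|z_k|^2\big)+\dots,$$

where the $\mu_k\ge0$ are the singular values of $\partial_a\partial_bf$. Inserting this in (5.1) gives two masses for each $k$:

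$$\frac{m^2}{m_{3/2}^2}=(\mu_k-1)(\mu_k+2-2E),\qquad (\mu_k+1)(\mu_k-2+2E).\tag{5.2}$$

If the flux sum is dropped, then $\mu_k=1$. We recover the values $0,-2$ of [8, 9] for $E=0$ and the values $0,2$ of [10] for $E=1$.

The flux sum does not rescue the origin. Let all $\nu_\alpha>0$, let $|C_0|<1/(2q)$, and let $s$ be large. By (B.4) and (2.4), $f$ then has a non-degenerate maximum at $G=0$, so every $\mu_k<1$. By (3.3), $\mu_k\to1$ as $s\to\infty$. Hence $h^{1,1}_-$ tachyons survive at $E=1$. We look instead for critical points with all $\mu_k>2$, which are stable for every $0\le E\le2$.

### 5.2 Minima at holes of the flux lattices

Consider the weighted squared distance from $B_2$ to the flux lattices,

$$\Phi(b)=\sum_\alpha\nu_\alpha\min_{F\in\Lambda_\alpha}|F-b|^2 .\tag{5.3}$$

It is continuous and periodic, so it has at least one local maximum $b_*$. Let $N_\alpha\subset\Lambda_\alpha$ be the set of points nearest to $b_*$.

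**Result 2.** *Let $b_*$ be a local maximum of $\Phi$, and suppose that $\nu_\alpha>0$ whenever $N_\alpha$ has more than one point. Then there is an $s_0$ with the following property. For $s>s_0$, any $C_0$, any $0\le E\le2$ and sufficiently small $|W_0|$, the potential has a minimum whose Hessian is positive definite in all the $T_\alpha$ and $G^a$. It is supersymmetric for $E=0$ and de Sitter for $E>1$.*

*As $W_0\to0$ and then $s\to\infty$, the minimum approaches $b=b_*$, $c=0$. The odd masses are given by (5.2) with*

$$\mu_k=4\pi s\,d_k\,(1+o(1)),\tag{5.4}$$

*where the $d_k>0$ are the eigenvalues of $Q_\nu^{-1}\Delta$ and $\Delta$ is defined in (5.7).*

The sign condition holds at every $b_*$ if $J_*$ is a positive combination of the instanton divisors. This is automatic when these divisors generate the even effective cone.

To prove the result, put $G=\zeta-\tau b_*$. Completing the square in (2.5) gives

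$$h_\alpha=\ln\Big|\sum_Fe^{i\pi\tau|F-b_*|^2+2\pi i(F-b_*,\zeta)}\Big|-\frac\pi sQ_\alpha(\mathrm{Im}\,\zeta,\mathrm{Im}\,\zeta).$$

At large $s$ the points of $N_\alpha$ dominate exponentially. They are equidistant from $b_*$, so they share the factor $e^{i\pi\tau|F-b_*|^2}$, including its phase. Therefore

$$f+2\pi s\,\Phi(b_*)=2\,\mathrm{Re}\,\mathcal F(\zeta)+O(1/s),\qquad \mathcal F(\zeta)=\sum_\alpha\nu_\alpha\ln\sum_{F\in N_\alpha}e^{2\pi i(F-b_*,\zeta)}.\tag{5.5}$$

This holds with all derivatives, uniformly in $C_0$, on compact sets where the finite sums do not vanish.

We next find a critical point of $\mathcal F$. For small real $y$,

$$\Phi(b_*+y)=\Phi(b_*)-2\psi(y)+Q_\nu(y,y),\qquad \psi(y)=\sum_\alpha\nu_\alpha\max_{F\in N_\alpha}(F-b_*,y).\tag{5.6}$$

Since $b_*$ is a local maximum and $Q_\nu>0$, we have $\psi(y)>0$ for small $y\ne0$. By homogeneity this holds for all $y\ne0$. On the slice $\zeta=-iy$ every term in the sums of (5.5) is positive, and $\mathcal F(-iy)=2\pi\psi(y)+O(1)$. So $\mathcal F(-iy)$ grows in all directions and attains a minimum at some $y_*$. The point $\zeta_*=-iy_*$ is then a critical point of the holomorphic function $\mathcal F$.

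The Hessian there is $\partial_a\partial_b\mathcal F=-4\pi^2\Delta_{ab}$, where

$$\Delta(x,x)=\sum_\alpha\nu_\alpha\,\mathrm{Var}_\alpha\big[(F,x)\big]\tag{5.7}$$

and the variance is taken over $F\in N_\alpha$ with weights proportional to $e^{2\pi(F,y_*)}$. By the sign condition every term is non-negative. If $\Delta(x,x)=0$, then $(F,x)$ is constant on each $N_\alpha$, and so $\psi(-x)=-\psi(x)$. Positivity of $\psi$ then forces $x=0$. Hence $\Delta>0$.

Thus $\zeta_*$ is a non-degenerate critical point of $\mathrm{Re}\,\mathcal F$. By (5.5) and the implicit function theorem, $f$ has a critical point at $\zeta_*+O(1/s)$, with $\partial_a\partial_bf=-4\pi^2\Delta_{ab}+O(1/s)$. Comparison with $\gamma=\pi Q_\nu/s$ gives (5.4). For large $s$ all $\mu_k>2$, so (5.2) is positive, and App. C completes the proof.

Each local maximum of $\Phi$ that satisfies the sign condition gives its own vacuum. For arbitrary signs the argument still gives $\Delta\ge0$, and the conclusion holds whenever $\det\Delta\neq0$.

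As an example, let a single divisor see the odd classes, with $H^{1,1}_-\to\Lambda_1\otimes\mathbb R$ an isomorphism. Then $Q_\nu>0$ implies the sign condition, and we may take $b_*$ to be a deep hole of $\Lambda_1$. Stationarity says that the weighted mean of $F-b_*$ vanishes. Taking the trace in (5.4) gives $\sum_k\mu_k\simeq4\pi R^2/g_s$, where $R$ is the covering radius of $\Lambda_1$. For $h^{1,1}_-=1$ the $B$-field is half a lattice generator, and both axions have mass $m\simeq\pi q\,m_{3/2}/g_s$.

Table 1 collects the three kinds of critical point.

| Scenario | Position | Condition | Odd spectrum |
|---|---|---|---|
| LVS | $b=c=0$ | $\lvert C_0\rvert<1/(2q)$ | all massive, eq. (4.1) |
| KKLT | $b=c=0$ | the same, and all $\nu_\alpha>0$ | $h^{1,1}_-$ tachyons at $E=1$ |
| KKLT | local maximum of $\Phi$ | sign condition of Result 2 | all massive, $m\sim m_{3/2}/g_s$ |

*Table 1: The odd axions at weak coupling.*

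## 6 Worldsheet instanton corrections

In [1, 5] the Kähler potential also contains a sum over purely odd curve classes, unsuppressed at large radius, and [1] pointed out that it could destabilize the LVS. This sum is empty inside the Kähler cone. A holomorphic curve has $\int J>0$, whereas an odd class has $\int J=0$.

The remaining worldsheet instantons are suppressed by their string-frame areas. In section 5 all these areas grow like $\sqrt{\ell/s}$, so their effect is smaller than any power of $1/\ell$. In section 4 the curves inside the small cycles have fixed string-frame area, and we must assume, as the LVS always does, that it is large enough to neglect them.

## 7 Discussion

We have shown that fluxed D3-instantons can stabilize every $b^a$ and $c^a$, for any $h^{1,1}_-$, in both the LVS and KKLT. The positions and masses follow from the intersection numbers and the flux lattices. The proofs use the untruncated potential (3.1), with the full theta series.

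Two cases remain open within the effective theory. In the LVS with $|C_0|\ge1/(2q)$ we have proved that a minimum exists, but not that all its masses are non-zero. In KKLT with weights of both signs we have not excluded $\det\Delta=0$.

We have also not constructed a compact model with explicit fluxes and tadpole cancellation, and we have omitted string loops and D1-instanton corrections to $K$. Such corrections could dominate the exponentially small LVS masses, namely those of the $c^a$ and of the directions seen only by the large cycle. The KKLT vacua of Result 2 have no exponentially light field, so they are the natural target for an explicit construction.

## A Inverting the Kähler metric

From (2.1),

$$\partial\sigma_\alpha=\tfrac12\big(dT_\alpha-iQ_\alpha(b,dG)\big),\qquad \partial_a\partial_{\bar b}\sigma_\alpha=-\frac{Q_{\alpha ab}}{4s}.$$

Let primes denote derivatives with respect to the $\sigma_\alpha$. Since $K'_\alpha=-v^\alpha/\mathcal Y$, the metric takes the block form familiar from [15]:

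$$ds^2=K''_{\alpha\beta}\,\partial\sigma_\alpha\,\bar\partial\sigma_\beta+\frac{Q_J(dG,d\bar G)}{4s\mathcal Y}.\tag{A.1}$$

The adapted frame consists of $\partial_{T_\alpha}$ and $\nabla_a=\partial_{G^a}+iQ_{\alpha ab}b^b\partial_{T_\alpha}$. One has $\nabla_aK=0$ and, for each $\alpha$, $\nabla_aw_\alpha=2w_\alpha\partial_ah_\alpha$. In particular $\Sigma_a$ is smooth at the zeros of $\Theta_\alpha$. The F-terms along $\nabla_a$ give the second term of (3.1). The remainder is

$$V_0=e^K\big[4(K'')^{-1}_{\alpha\beta}\mathcal D_\alpha\bar{\mathcal D}_\beta-3|W|^2\big],\qquad \mathcal D_\alpha=\tfrac12K'_\alpha W-2\pi w_\alpha .\tag{A.2}$$

As a matrix, $K''=-\kappa^{-1}/\mathcal Y+vv^T/(2\mathcal Y^2)$. Using $\kappa v=2\sigma$ and $v\cdot\sigma=3\mathcal V$, one finds

$$(K'')^{-1}=\omega\,\sigma\sigma^T-\mathcal Y\kappa,\qquad (K'')^{-1}K'=-\omega\sigma,\qquad K'^T(K'')^{-1}K'=\frac{12\mathcal V}{4\mathcal V-\hat\xi}.$$

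Substitution in (A.2) gives (3.2).

## B Proof for the existence of the large volume minima

### B.1 The even directions

We first treat the $h_\alpha$ as parameters and put $w_i=-\frac{t_iW_0}{8\pi\mathcal V}u_i$. Then

$$2\pi\sigma_i+\tfrac12\ln\sigma_i=\ln\mathcal V+h_i-\ln|u_i|+\ln\frac{8\pi|A_i|}{3\lambda_i|W_0|}.\tag{B.1}$$

For $\ln\mathcal V$ of order $s$, the terms containing $w_L$ and their derivatives are bounded by $\exp(-\text{const}\cdot\mathcal V^{2/3})$. Using $\kappa_{ij}=-2\delta_{ij}\sigma_i/t_i$ in (3.2), we obtain

$$V_0=\frac{e^{K_0}|W_0|^2}{\mathcal V^3}\Big[\sum_i\tfrac12t_i\sigma_i\big(|u_i-1|^2-1\big)+\tfrac34\hat\xi+O(s^3/\mathcal V)\Big].\tag{B.2}$$

Define $\mathcal V_1$ by $\sum_i\frac12t_i\sigma_i=\frac34\hat\xi$ at $u_i=1$, $h_i=0$. By (B.1), $\sigma_i/s\to\bar\sigma$ and $\ln\mathcal V_1\simeq2\pi\bar\sigma s$. We set

$$\mathcal V=\mathcal V_1e^\delta,\qquad u_i=1+\chi_i/\sqrt s,\qquad \bar t_i=3\lambda_i\sqrt{\bar\sigma}.$$

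By (B.1), $\sigma_i$ differs from its reference value by $(\delta+h_i)/2\pi+o(1)$. The derivative of $\frac12t_i\sigma_i$ with respect to $\sigma_i$ is $\frac34t_i$. Hence

$$\frac{\mathcal V_1^3\,(V_0+V_{up})}{e^{K_0}|W_0|^2\sqrt s}\ \longrightarrow\ \hat V=\sum_i\bar t_i\Big[e^{-3\delta}\Big(\frac{\bar\sigma}2|\chi_i|^2-\frac{3}{8\pi}(\delta+h_i)\Big)+\frac{3E'}{8\pi}e^{-4\delta/3}\Big],\tag{B.3}$$

with all derivatives, on compact sets of $(\delta,\chi,h)$. Here $E'\ge0$ is the rescaled uplift strength.

At $h=0$ there is a critical point with $\chi=0$ and $(3\delta-1)e^{-5\delta/3}=\frac43E'$. It is a non-degenerate minimum for $\frac13\le\delta<\frac{14}{15}$, and $E'=0$ corresponds to $\delta=\frac13$. Its energy has the sign of $\delta-\frac35$. We fix such an $E'$.

### B.2 Existence for every $C_0$

By (2.5), $h_i(0)\to0$ and $\sup_Gh_i\to0$ as $s\to\infty$. Take a small closed ball around the minimum just found, and consider the region where $(\delta,\chi)$ lies in this ball and every $h_i(G)\ge-1$. This region is compact modulo the axion periodicities.

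The function $\hat V$ is strictly decreasing in each $h_i$. On the boundary of the region it therefore exceeds its value at the centre, with $h=0$, by a fixed amount. Now $V\ge V_0$ everywhere, with equality at $G=0$. For large $s$ the minimum of $V+V_{up}$ over the region is thus interior, and its rescaled value tends to that of $\hat V$ at the centre. This proves (a).

### B.3 The Hessian at the origin

Set $G=0$. By (B.3) and the implicit function theorem, there is a non-degenerate minimum in $(\delta,\chi)$ for each $\theta_L$. The leading dependence of (3.2) on $w_L$ is $8\pi e^K\sigma_L\,\mathrm{Re}(w_L\bar W_0)$; the other terms are smaller by $O(s/\sigma_L)$. This fixes $\theta_L$ non-degenerately and gives (4.2) for $\alpha=L$.

At a critical point, $\partial V_0/\partial h_i$ is the same at fixed $(\sigma,\theta)$ as at fixed $(\delta,\chi,\theta_L)$. Differentiating (B.3) then gives (4.2) for the small cycles.

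The $h_\alpha$ are even in $G$. So $G=0$ is an exact critical point of (3.1), and neither the Hessian nor the metric (A.1) mixes even and odd fields there. It remains to study the odd block.

Write $G=x+iy$ and $S_\alpha(x)=\sum_Fe^{-\pi s|F|^2}(F,x)^2$. The vectors with $|F|^2\le q$ span, so

$$S_\alpha\ge\text{const}\cdot e^{-\pi sq}\,Q_\alpha ,$$

and the longer vectors contribute only a fraction $o(1)$ of $S_\alpha$. The phases of the shorter ones in $\Gamma_\alpha$ are at most $\pi q|C_0|<\pi/2$ in modulus, and $\Theta_\alpha(0)\to1$. This and the Cauchy-Schwarz inequality give

$$\mathrm{Re}\,\Gamma_\alpha(x,x)\ge\big(\cos\pi qC_0-o(1)\big)S_\alpha(x),\qquad |\Gamma_\alpha(x,y)|\le2\sqrt{S_\alpha(x)S_\alpha(y)} .$$

Moreover $S_\alpha=o(1/s)\,Q_\alpha$. The terms $\mathrm{Re}\,\Gamma_\alpha(y,y)$ and $\mathrm{Im}\,\Gamma_\alpha(x,y)$ in (3.3) are therefore relatively small. Uniformly in $(x,y)$,

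$$P_\alpha=(1+o(1))\Big[\frac\pi sQ_\alpha(y,y)+2\pi^2\,\mathrm{Re}\,\Gamma_\alpha(x,x)\Big].\tag{B.4}$$

Both forms in the bracket are non-negative and have kernel $\ker Q_\alpha$. The quadratic part of $V_0$ is $\sum_\alpha(-\partial V_0/\partial h_\alpha)P_\alpha$, which is positive definite by (4.2) and (2.4). The second term of (3.1) is non-negative, so the full Hessian is positive definite.

That second term also does not affect the leading masses. From $Q_J=v^bQ_b-\sum_it_iQ_i>0$ and $Q_i\ge0$ we get $Q_b>0$, and hence $Q_J^{-1}=O(\mathcal V^{-1/3})$. Since $P_\alpha$ is a non-negative quadratic form of norm $O(1/s)$, it obeys $|\partial P_\alpha|^2\le O(1/s)P_\alpha$. The second term is therefore at most

$$O(\mathcal V^{2/3})\,e^K\sum_\alpha|w_\alpha|^2P_\alpha ,$$

which is smaller than the first by $O(\sqrt s\,\mathcal V^{-1/3})$. Dividing by the metric (A.1) and using the min-max principle gives (4.1). This proves (b).

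For (c), the functions $h_i$ are constant along $\bigcap_i\ker Q_i$, and so is (3.1) when $w_L=0$. The argument above applies to the remaining directions. If the common kernel vanishes, the small cycles alone give an odd block bounded below by a power of $1/\mathcal V$, against which $w_L$ is negligible whatever its sign.

## C Integrating out the even moduli in KKLT

Put $\epsilon=1/\ell$ and $w_\alpha=-\epsilon W_0u_\alpha$. We use $(u,G)$ as coordinates near $u=\nu$, away from the zeros of the $\Theta_\alpha$. Then

$$2\pi\sigma_\alpha=\ell(1+\epsilon\eta_\alpha),\qquad \eta_\alpha=\ln|A_\alpha|+h_\alpha-\ln|u_\alpha| .$$

Let $k=-2\ln\mathcal V$, regarded as a function of the divisor volumes. At $J_*$ we have $k'_\alpha=-2\nu_\alpha$ and $k''>0$. By homogeneity of $\mathcal V$,

$$e^K|W_0|^2=m_*^2\big(1-2\epsilon\,\nu\cdot\eta+O(\epsilon^{3/2})\big),\qquad \mathcal D_\alpha=2\pi\epsilon W_0\big(u_\alpha-\nu_\alpha+O(\epsilon)\big),\qquad \frac{Q_J}{4s\mathcal Y}=\epsilon\gamma+O(\epsilon^2).$$

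The $O(\epsilon^{3/2})$ term comes from $\hat\xi$. Inserting these expansions in (3.1) and (A.2) gives

$$\frac{V+V_{up}}{m_*^2}=4(k'')^{-1}_{\alpha\beta}(u_\alpha-\nu_\alpha)(\bar u_\beta-\nu_\beta)+3(E-1)+\epsilon V_1(u,G)+O(\epsilon^{3/2}),\tag{C.1}$$

where everything is smooth in $\sqrt\epsilon$, $u$ and $G$.

At $u=\nu$, three terms give $G$-dependent contributions to $V_1$. The second term of (3.1) gives $\gamma^{a\bar b}\partial_af\,\partial_{\bar b}f$, the term $-3e^K|W|^2$ gives $3f$, and the uplift gives $-2Ef$. So $V_1(\nu,G)=U+\text{const}$.

Multiply the stationarity equations for $G$ by $1/\epsilon$. At $\epsilon=0$ the full system then reduces to $u=\nu$ and $dU=0$. Its Jacobian is block triangular, and it is invertible at a non-degenerate critical point of $U$. The implicit function theorem gives a unique nearby solution for small $\epsilon$, with energy $m_*^2\,[3(E-1)+O(\epsilon)]$.

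In units of $m_*^2$, the Hessian $H$ has a positive $uu$ block of order one, a mixed block of order $\epsilon$, and a $GG$ block $\epsilon(U''+o(1))$. It is therefore positive definite when $U''$ is. The metric (A.1) is $g=\epsilon\,\mathrm{diag}(0,\gamma)+O(\epsilon^2)$, so

$$H^{-1}g\to\mathrm{diag}\big(0,(U'')^{-1}\gamma\big).$$

The even moduli thus become infinitely heavy relative to $m_{3/2}\simeq m_*$, and the light masses tend to those of $U$.

Finally, the supersymmetry conditions $\mathcal D_\alpha=0$ and $\Sigma_a=0$, divided by $\epsilon W_0$, reduce at $\epsilon=0$ to $u=\nu$ and $df=0$. Their Jacobian is invertible when no $\mu_k$ equals $1$. They therefore have a nearby solution, which for $E=0$ coincides with the critical point above by uniqueness.
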